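\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\up}{^{\uparrow}}
\newcommand{\dn}{^{\downarrow}}

\title{The algebras of curves on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize, in every dimension, the endomorphism algebras of compact objects without negative self-extensions in Fukaya categories of graded punctured surfaces. They are the orbit algebras of directed graphs in which the divisibility order at each vertex is, coherently, an intersection of two total orders, subject to a boundary condition and a condition on eigenvalues. The main step is a local-to-global theorem that builds a surface and a system of curves out of such orders. It follows that all hereditary algebras and all string algebras occur, and that the incidence algebra of a lattice occurs exactly when the lattice is planar. We also show that the algebras of dimension $r$ that occur have $r/3+O(1)$ moduli.
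\end{abstract}

How can one tell from its multiplication that a finite-dimensional algebra comes from curves on a surface?

Lekili \cite{Lek} asked which algebras over an algebraically closed field $k$ are degree zero endomorphism algebras of compact Lagrangians in Fukaya categories of surfaces. By going through the immersions with at most three double points, he realized all but one of the algebras of dimension at most $4$. He also realized the algebras with radical square zero. Earlier examples include the Kalck--Karmazyn algebras \cite{LT} and the quotients of the path algebra of a linear quiver \cite{Su}. In this paper we give a necessary and sufficient condition in all dimensions.

Let $\Sigma$ be a compact oriented surface with non-empty boundary and a line field. We call an algebra $A$ \emph{realizable} if, for some such $\Sigma$, there is a compact object $X$ of the Fukaya category $\mathcal F(\Sigma)$ with
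\[ A\cong \Hom^0(X,X),\qquad \Hom^i(X,X)=0 \text{ for } i<0. \]
Specializing the parameters of a relative Fukaya category fills in some punctures, and the Floer complexes used in \cite{Lek} lie in degrees $0$ and $1$. So this is the setting of \cite{Lek}, with two differences: we allow no orbifold points, and we do not require $X$ to be presented on a single curve.

To describe the answer, suppose for a moment that $A$ has a multiplicative basis. At an idempotent $y$, collect the radical basis elements that start at $y$ and those that end at $y$. Order each kind by divisibility, and put an outgoing element below an incoming one when their composite is non-zero. The condition is that, after passing to a covering, each of these posets is the intersection of two total orders, chosen compatibly with multiplication. In other words, the posets must coherently have dimension at most two in the sense of Dushnik and Miller \cite{DM}. Section \ref{sec:graphs} makes this precise.

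\begin{thm}\label{main}
A finite-dimensional algebra is realizable if and only if it is the orbit algebra $A(G,\Gamma,V)$ of an open, locally two-dimensional graph $G$, with a symmetry group $\Gamma$ and non-resonant coefficients $V$.
\end{thm}

Openness is a local condition that provides a puncture. Non-resonance forbids parallel curves to share an eigenvalue. Both hold automatically when all vertices of $G$ have trivial stabilizer.

The hard direction is the construction of the curves. The data contain neither a surface nor a Gauss word: the two orders only say how the branches crossing a curve should leave it on its two sides. Each non-zero product calls for a triangle, which can be drawn in two ways related by a Reidemeister III move. These choices constrain one another, and they must be made invariantly under $\Gamma$. Theorem \ref{ordering} shows that this is always possible.

\begin{cor}\label{classes}
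\begin{enumerate}
\item[(i)] Every hereditary algebra is realizable.
\item[(ii)] Let $kQ/I$ be a finite-dimensional monomial algebra in which each arrow has non-zero product with at most one arrow on each side. Then $kQ/I$ is realizable. This includes all string, gentle and Nakayama algebras, and all basic algebras with radical square zero.
\item[(iii)] The incidence algebra of a finite poset with a least and a greatest element is realizable if and only if the poset has dimension at most two. For a lattice, this means that the lattice is planar.
\end{enumerate}
\end{cor}

We can also measure how much of the variety $\mathbf{Alg}_r$ of $r$-dimensional algebras is reached. Let $\mu(r)$ be the least $d$ such that every realizable algebra of dimension $r$ is isomorphic to a member of one of finitely many algebraic families with bases of dimension at most $d$.

\begin{thm}\label{moduli}
For every $r$ we have $r/3-5\le \mu(r)\le r/3$.
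\end{thm}

For all algebras of dimension $r$, the corresponding number is asymptotic to $4r^3/27$ \cite{Ne}. The near-universality found in \cite{Lek} is therefore special to low dimension.

Several ingredients are borrowed. We use the classification of objects by Haiden, Katzarkov and Kontsevich \cite{HKK}, and coverings in the spirit of \cite{BG}. On a disc, the description of morphisms by two orders is familiar from type $A$ (see \cite{IT}), and the Young diagrams of \cite{LT} are a related picture. Encoding a planar arrangement of curves by the positions of its triangles is the idea behind signotopes \cite{FW}. Lemma \ref{empty} is an abstract form of a classical argument that goes back to Steinitz (compare \cite{HS}).

\section{Algebras from ordered graphs}\label{sec:graphs}

Let $G$ be a simple graph with directed edges and no directed $3$-cycle. Write $N(y)$ for the set of all neighbours of $y$. Three mutually adjacent vertices can be listed in exactly one way as $(x_1,x_2,x_3)$ with $x_i\to x_j$ for $i<j$. For $u,v\in N(y)$, write $u\prec_y v$ if $(y,u,v)$ is a cyclic permutation of such a list.

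Think of edges as morphisms and of $3$-cliques as non-zero compositions. Then $u\prec_y v$ says that $y\to v$ factors through $y\to u$, or that $u\to y$ factors through $v\to y$, or that $v\to y\to u$ is non-zero.

\begin{definition}
The graph $G$ is \emph{locally two-dimensional} if each $N(y)$ is equipped with two total orders $<^1_y$ and $<^2_y$ such that the following hold.
\begin{enumerate}
\item[(D1)] $u\prec_y v$ if and only if $u<^1_yv$ and $u<^2_yv$.
\item[(D2)] Let $x\to y$. On the vertices $u$ with $x\to u\to y$, the order $<^1_x$ equals $<^2_y$ and the order $<^2_x$ equals $<^1_y$. On the other common neighbours of $x$ and $y$, the order $<^i_x$ equals $<^i_y$ for $i=1,2$.
\item[(D3)] Adjacent vertices have finitely many common neighbours. In each order, there are finitely many elements between any two.
\end{enumerate}
A \emph{symmetry group} is a torsion-free group $\Gamma$ acting on $G$, freely on edges, with finitely many orbits of vertices and of edges. It comes with a homomorphism $\omega:\Gamma\to\Z/2$. Elements of $\ker\omega$ preserve both families of orders, and the other elements exchange them. Each stabilizer $\Gamma_y$ is trivial or infinite cyclic, and lies in $\ker\omega$.
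\end{definition}

Thus either $N(y)$ is finite, or both orders have type $\Z$ and $\Gamma_y$ acts by translations.

\begin{definition}
A system of \emph{coefficients} $V$ consists of non-zero finite-dimensional vector spaces $V_y$ and an action of $\Gamma$ on $\bigoplus V_y$ with $gV_y=V_{gy}$. It is \emph{non-resonant} if $\Hom_{\Gamma_x}(V_x,V_y)=0$ whenever $x\ne y$ and $\Gamma_x=\Gamma_y\neq1$.

The \emph{orbit algebra} $A(G,\Gamma,V)$ consists of the $\Gamma$-invariant matrices $(a_{yx}:V_x\to V_y)$ with $a_{yx}=0$ unless $x=y$ or $x\to y$. Its product is the matrix product, with the entries in all other places discarded.
\end{definition}

The sums involved are finite by (D3), and associativity follows from the transitivity of the relations $\prec_y$. When all stabilizers are trivial and $V_y=k$, this is the usual algebra of a Galois covering.

\begin{example}
For $k\{x,y\}/(x^2,y^2,xy-qyx)$ with $q\ne0$, the poset of the introduction is a hexagon with three minimal and three maximal elements, which has dimension three. Its infinite cyclic cover is a zigzag, which has dimension two. This zigzag is the poset $N(y)$ for the trefoil curve of \cite{Lek} with its two triangles filled in. The parameter $q$ comes from the action of $\Gamma_y$ on $V_y$.
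\end{example}

\subsection{Chord diagrams}

A \emph{chord diagram} is a cyclic order on the ends of a set of chords. Two chords \emph{cross} if their ends alternate.

\begin{definition}
A \emph{chord system} is a simple graph whose vertices, called \emph{lines}, have two ends each, together with a chord diagram $C_y$ on $\{y\}\cup N(y)$ for every line $y$. In $C_y$, the chord $y$ crosses all others. We require the following.
\begin{enumerate}
\item[(C1)] If $u,v\in N(y)$ cross in $C_y$, then they are adjacent, and $y,v$ cross in $C_u$. We then call $\{y,u,v\}$ a \emph{triangle}.
\item[(C2)] For adjacent $x,y$, the diagrams $C_x$ and $C_y$ agree on $x$, $y$ and the lines that form a triangle with them.
\item[(C3)] Each edge lies in finitely many triangles. On each side of $y$ in $C_y$, there are finitely many ends between any two.
\end{enumerate}
The system is \emph{flag} if every $3$-clique is a triangle. A symmetry group is a torsion-free group acting on lines and ends and preserving the diagrams. As before, it acts freely on edges, with finitely many orbits of lines and edges. Each stabilizer $\Gamma_y$ is trivial or infinite cyclic, and fixes both ends of $y$.
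\end{definition}

We use (C2) constantly in the following form. If $\{x,y,u\}$ and $\{x,y,v\}$ are triangles, then the four lines have a well-defined diagram, common to $C_x$ and $C_y$. If $u$ and $v$ cross in it, then it is also common to $C_u$ and $C_v$.

\begin{lem}\label{dictionary}
A locally two-dimensional graph is the same thing as a flag chord system with ends labelled $a_y,b_y$, such that the rule
\[ x\to y \iff a_x,a_y,b_x,b_y \text{ are in cyclic order} \]
creates no directed $3$-cycle. Elements outside $\ker\omega$ exchange the labels $a$ and $b$.
\end{lem}

\begin{proof}
Let $C_y$ run from $a_y$ to $b_y$ through one end of each neighbour, in the order $<^1_y$, and then back through the other ends, in the order $<^2_y$. On the first side put $a_u$ if $y\to u$, and $b_u$ if $u\to y$. Two neighbours cross exactly when the two orders agree on them. So (D1) says that neighbours cross if and only if they are adjacent, and that a $3$-clique listed as $(x,y,z)$ has its ends in the order $a_x,a_y,a_z,b_x,b_y,b_z$. In the converse direction, this order is forced by the rule for the arrows.

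Now let $x\to y$. In both $C_x$ and $C_y$, the lines $u$ with $x\to u\to y$ have their ends in the arcs $(a_x,a_y)$ and $(b_x,b_y)$. The other common neighbours have their ends in the two remaining arcs. Comparing the orders within each of the four arcs turns (D2) into (C2). Finally, (D3) is (C3).
\end{proof}

Starting from one end of a line $\ell$, each side of $\ell$ gives a \emph{list} of $N(\ell)$. The two lists disagree exactly on the crossing pairs. It follows that \emph{if $v$ lies between two crossing lines in either list, then $v$ crosses one of them}.

When one side is singled out as the \emph{upper} side, we let it run from $\ell^-$ to $\ell^+$ in the cyclic order. The ends of a neighbour $u$ are then written $u\up$ and $u\dn$.

\begin{definition}
A \emph{cut} of $\ell$ is a choice of upper side together with a division of its list into an initial and a final segment, both non-empty if the list is infinite. A triangle $\{\ell,u,v\}$ \emph{straddles} the cut if $u$ and $v$ lie in different segments.
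\begin{itemize}
\item A cut is a \emph{gap} if no triangle straddles it.
\item A cut is \emph{exposed} if there is no straddling triangle $\{\ell,u,v\}$ for which some other triangle $\{m,u,v\}$ has both ends of $m$ on the upper side of $\ell$.
\item A \emph{corner} is a line $\ell$ with an upper side and a neighbour $z$, such that no line crossing $z$ in $C_\ell$ precedes $z$ in the upper list. The corner is \emph{open} if the cut immediately before $z$ is exposed.
\end{itemize}
A chord system, or a locally two-dimensional graph, is \emph{open} if every connected component that contains a triangle contains an open corner.
\end{definition}

A line with finitely many neighbours has a gap. By Lemma \ref{gap} below, a system in which every component has such a line is open.

\section{Immersed Lagrangians}\label{sec:floer}

Consider a finite collection $L$ of non-contractible graded immersed closed curves in $\Sigma$, carrying local systems and having only transverse double points. We call the lifts of the curves to the universal cover \emph{lines}. We say that $L$ is \emph{taut} if lines are embedded, two lines meet at most once, and distinct lines with the same stabilizer admit no non-zero equivariant map between their local systems.

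The first two conditions already force the curves to be primitive. Indeed, suppose that $h$ does not fix a line $x$ but $h^n$ does, with $n>0$. Then $hx$ is disjoint from $x$ by periodicity. So $h$ moves $x$ strictly to one side, which contradicts $h^nx=x$.

We use two standard facts.
\begin{enumerate}
\item[(F1)] Every object of $\mathcal F(\Sigma)$ is a direct sum of graded arcs and primitive graded closed curves with local systems \cite[Theorem 4.3]{HKK}. The compact objects are those without arcs. In particular, bounding cochains need not be treated separately.
\item[(F2)] Morphisms between curves are computed by counting immersed polygons; see \cite[Section 13]{Se}, \cite{Ab} and \cite[Section 2]{Lek}, and also \cite{Op,Ma}. For taut $L$ the result is as follows. A curve with local system $V$ contributes $H^*(S^1;\End V)$ to $\Hom^*(L,L)$. A double point of branches $x,y$ contributes $\Hom(V_x,V_y)$ in some degree $d$, and $\Hom(V_y,V_x)$ in degree $1-d$. The classes in $H^0(S^1;\End V)$ act by evaluation. The product of two degree zero elements at double points is the sum, over immersed triangles, of their composite with the parallel transports along the sides.
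\end{enumerate}
There are no signs in this product. Spin structures can be absorbed into the local systems, and the remaining factors in the sign rule have the form $(-1)^{\deg}$.

Two parallel copies of a curve, with gradings differing by $n$, contribute $H^*(S^1;\Hom(V,V'))$ and $H^*(S^1;\Hom(V',V))$, shifted by $n$ and $-n$. These vanish if the monodromies have no common eigenvalue. Otherwise, for $n\ne0$, one of them has a class of negative degree.

Now let $X$ be compact with no negative self-extensions. Collect the summands that lie on the same graded curve, choose geodesic representatives, and push parallel copies apart. By the above, $X$ is isomorphic to a taut $L$, and every double point has degrees $0$ and $1$.

\begin{prop}\label{necessary}
Every realizable algebra has the form stated in Theorem \ref{main}.
\end{prop}

\begin{proof}
We may assume that $\Sigma$ is connected and that $X=L$ is taut. Let $\Gamma=\pi_1\Sigma$ and let $G$ be the crossing graph of the lines. Direct an edge as $x\to y$ if the degree zero morphism goes from $x$ to $y$. The local systems give non-resonant coefficients $V$.

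The ends of the lines are cyclically ordered at infinity, which makes $G$ a flag chord system. For (C3), note that a line crossing both $x$ and $y$ passes within a bounded distance of $x\cap y$, since triangles in the hyperbolic plane are thin. Hence there are finitely many such lines. Each list then differs from the order of the double points along the line by finitely many exchanges per element.

Orient the line field on the universal cover. The gradings then orient the lines, and the sign of a crossing is given by the parity of its degree. This labels the ends as in Lemma \ref{dictionary}, with $\omega$ the orientation character of the line field. The three degrees around a triangle add up to $1$ or $2$, according to the direction of travel, so there is no directed $3$-cycle. Thus $G$ is locally two-dimensional, and (F2) says that $\Hom^0(L,L)=A(G,\Gamma,V)$.

It remains to prove openness. Fix a component of $G$ that has an edge, and consider only its lines. Choose a ray $\beta$ that runs into the boundary of the universal cover and misses all lines. It has a place in the cyclic order of ends. Say that $\ell$ \emph{sees} $\beta$ if no line disjoint from $\ell$ separates $\ell$ from $\beta$. Only finitely many lines separate $\beta$ from a given one, so some line $\ell$ sees $\beta$. For any line, take the side containing $\beta$ as the upper side, so that $\beta$ defines a cut. If the line sees $\beta$, this cut is exposed, because a line $m$ as in the definition would separate it from $\beta$.

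Let $z$ be the neighbour of $\ell$ whose upper end comes first after $\beta$. Among the ends of neighbours of $z$, let $p$ be the last one before $\beta$, and let $\ell'$ be its line. Then $p\in[\ell^-,\beta)$. Since $\ell$ sees $\beta$, the other end of $\ell'$ lies in $[\ell^+,z\dn)$. We make two observations.
\begin{enumerate}
\item[(a)] A line with an end in $(\beta,z\up)$ neither crosses $\ell$ nor separates it from $\beta$. So its other end lies in $(\beta,\ell^+)$, and it does not cross $\ell'$.
\item[(b)] A line with an end in $(p,\beta)$ neither crosses $z$ nor separates $\ell$ from $\beta$. So its other end lies in $(z\dn,\beta)$.
\end{enumerate}
By (b), $\ell'$ sees $\beta$. By (a), the cut of $\ell'$ defined by $\beta$ is the one immediately before $z$. By (a) and (b) together, $(\ell',z)$ is a corner. It is therefore an open corner.
\end{proof}

\section{Ordering the double points}\label{sec:order}

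In this section we work with an arbitrary chord system, not necessarily flag, with a symmetry group $\Gamma$.

The six ends of a triangle divide the circle into six arcs. Each arc is bounded by ends of two of the lines, and we say that it \emph{faces} the third. A \emph{position} of the triangle is a choice of three pairwise non-adjacent arcs, called \emph{outer}. Each line is faced by one outer arc, and the side containing that arc is its \emph{outer side}. The other side is its \emph{inner side}.

There are two positions, and they correspond to the two ways of drawing three lines with the given ends. In such a drawing, the enclosed region lies on the inner side of each line. The two double points on a line occur in the order of the list on its outer side.

\begin{definition}
An \emph{ordering} is a choice of position for every triangle such that, for each line $y$, the following rule defines a total order on $N(y)$. A non-crossing pair is ordered as in both lists. A crossing pair is ordered as in the list on the outer side of $y$ for the corresponding triangle.
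\end{definition}

By (C3), these total orders again have finite intervals. Modulo $\Gamma$, an invariant ordering is a Gauss word for each curve.

\begin{thm}\label{ordering}
Every open chord system with symmetry group $\Gamma$ has a $\Gamma$-invariant ordering.
\end{thm}

We will remove the triangles in stages, working inwards from the boundary. A cut \emph{assigns} to each triangle that straddles it the position in which the upper side is outer. We call a cut $e$ \emph{consistent} if its translates $ge$, for $g\in\Gamma$, never assign both positions to one triangle.

We need one computation with four pairwise crossing lines. Number their ends by $\Z/8$ in cyclic order. Let $T_i$ be the triangle that omits the line through $i$, in the position for which $i$ lies on an outer arc. Then $T_i$ and $T_{i+4}$ are the two positions of one triangle. Take the line with ends $0,4$, and the upper side containing $1,2,3$. The cut between $1$ and $2$ assigns $T_7$ and $T_2$. The cut between $2$ and $3$ assigns $T_2$ and $T_5$. By rotation we obtain:
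\begin{equation}\label{four}
\parbox{0.85\textwidth}{A cut that is straddled by one of the four triangles is straddled by exactly two of them, and it assigns $T_i$ and $T_{i+3}$ for some $i$.}
\end{equation}

\begin{lem}\label{kill}
Let $e$ be a consistent exposed cut. For every triangle that straddles a translate of $e$, and for each of its three lines, reverse the other two lines in the list on the inner side. The result is a chord system with the same graph and symmetry group, whose triangles are the remaining ones. In it, $e$ and all former gaps are gaps. Every invariant ordering of it extends to an invariant ordering of the original system.
\end{lem}

\begin{proof}
We first show that the modified lists are total orders. Let $u,v,w$ occur in this order in the list on one side of a line $x$. We must prove two statements about this list.
\begin{enumerate}
\item[(a)] If $\{u,w\}$ is reversed, then so is $\{u,v\}$ or $\{v,w\}$.
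\item[(b)] If $\{u,v\}$ and $\{v,w\}$ are reversed, then so is $\{u,w\}$.
\end{enumerate}

For (a), we may translate so that $\{u,w\}$ is reversed because of $e$ itself. Let $\ell$ be the line of $e$. Suppose first that $x=\ell$, so that the list is the lower one. Then $u$ lies in the final segment of the cut and $w$ in the initial segment. Whichever segment contains $v$, it forms a straddling triangle with $u$ or with $w$.

Suppose next that $x\neq\ell$. After renaming, the triangle is $\{\ell,x,u\}$ and $v$ lies between $u$ and $\ell$. After a reflection, we may assume that $x$ lies before the cut. The cyclic order is then
\[ \ell^-,\ x\up,\ u\up,\ \ell^+,\ x\dn,\ u\dn, \]
and the inner side of $x$ is the one containing $u\up$ and $\ell^+$. So in $C_x$ the line $v$ has an end in $(u\up,\ell^+)$. If its other end lay in $(\ell^-,x\up)$, then $\{v,x,u\}$ would be a triangle with $v$ on the upper side of $\ell$, and $e$ would not be exposed. Hence the other end lies in $(x\dn,\ell^-)$, and $\{\ell,x,v\}$ is a triangle. By (C2), $v\up$ comes after $u\up$ in $C_\ell$. So this triangle straddles $e$, with the same inner side of $x$, and $\{v,\ell\}$ is reversed. This proves (a).

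For (b), note that the other list of $x$ contains $w,v,u$ in this order. So $x,u,v,w$ cross pairwise. Number their ends so that $x$ has ends $0,4$ and the other side of $x$ contains $1,2,3$. The hypothesis is that $T_7$ and $T_5$ are assigned, and the claim is that $T_2$ is assigned. If it were not, then \eqref{four} would show that both $T_4$ and $T_0$ are assigned. This contradicts consistency.

We now check the axioms. A triangle is removed from its three diagrams at once, so (C1) holds. Each line is exchanged with finitely many others in each list, so (C3) holds. For (C2), let $\{x,y,u\}$ and $\{x,y,v\}$ be surviving triangles. The diagram of these four lines changes only if $u$ and $v$ cross and one of $\{x,u,v\}$, $\{y,u,v\}$ is removed. In that case \eqref{four} shows that both are removed. We may number the ends so that they are removed in the positions $T_7$ and $T_2$. Then $x$ and $y$ are the lines through $2$ and $3$. In both triangles the arc $(4,5)$ is outer. So in both $C_x$ and $C_y$ the change exchanges the ends $0$ and $1$, and (C2) is preserved.

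The statement about gaps is clear. Finally, take an invariant ordering of the new system and give the removed triangles their assigned positions. The resulting relation on each $N(y)$ is unchanged, so this is an invariant ordering of the old system.
\end{proof}

\begin{lem}\label{corner}
The cut of an open corner is consistent.
\end{lem}

\begin{proof}
Suppose that translates $e_1,e_2$, on lines $\ell_1,\ell_2$, assign different positions to a triangle. Stabilizers preserve sides, so $\ell_1\neq\ell_2$. Let $t$ be the third line. The arcs that face $\ell_1$ and $\ell_2$ on their upper sides belong to different positions and are not opposite. Hence they are adjacent. After exchanging the indices if necessary, the cyclic order is
\[ \ell_1^-,\ \ell_2^-,\ t\up,\ \ell_1^+,\ \ell_2^+,\ t\dn. \]
Let $(\ell_1,z)$ be the corner that defines $e_1$. As the triangle straddles $e_1$, the end $z\up$ lies in $(\ell_2^-,t\up]$. By the definition of a corner, $z$ does not cross $\ell_2$ in $C_{\ell_1}$. So $z\ne t$, and $z\dn$ lies in $(\ell_1^+,\ell_2^+)$. Therefore $\{z,t,\ell_1\}$ is a triangle, and both ends of $z$ are on the upper side of $\ell_2$. Since $\{\ell_2,t,\ell_1\}$ straddles $e_2$, the cut $e_2$ is not exposed. This is a contradiction.
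\end{proof}

\begin{lem}\label{gap}
Suppose that a connected component contains a gap and a triangle. Then it contains an open corner. It also contains a consistent exposed cut that is straddled by a triangle.
\end{lem}

\begin{proof}
By a \emph{block} of a line $z$ we mean a connected component of the crossing relation on $N(z)$. Blocks are intervals in both lists. If $z$ has a gap, then its blocks are finite, because the translates of the gap under $\Gamma_z$ are gaps too.

If all blocks of $z$ are singletons, then $z$ is a singleton block of each of its neighbours, so all of them have gaps. Following a path towards a triangle, we therefore find a line $z$ with a finite block $B$ of at least two elements.

Choose an end $z\up$ of $z$. Among the ends of lines in $B$, take the last one before $z\up$, and let $\ell$ be its line. Take the side of $\ell$ containing $z\up$ as the upper side, so that the chosen end is $\ell^-$. Every line that crosses $z$ in $C_\ell$ belongs to $B$. By (C2), $(\ell,z)$ is therefore a corner. Let $e$ and $e'$ be the cuts of $\ell$ immediately before and immediately after $z$.

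\emph{Both $e$ and $e'$ are exposed.} Suppose that $\{\ell,u,v\}$ straddles one of them, and that $\{m,u,v\}$ is a triangle with $m$ on the upper side of $\ell$. We claim that for some $t\in\{u,v\}$, both $\{z,t,\ell\}$ and $\{z,t,m\}$ are triangles. If $z$ is one of $u,v$, let $t$ be the other. Otherwise $z\up$ lies between $u\up$ and $v\up$, so $z$ crosses one of $u,v$ in $C_\ell$; call it $t$. In $C_t$, the ends of $m$ lie on the upper side of $\ell$ and enclose $u\up$ and $v\up$. So they enclose $z\up$ but not $z\dn$, and $m$ crosses $z$. This proves the claim.

By (C2) for the edge $\{z,t\}$, the line $m$ belongs to $B$ and has an end in $(\ell^-,z\up)$. This contradicts the choice of $\ell$.

Hence $(\ell,z)$ is an open corner. If a triangle straddles $e$, we are done by Lemma \ref{corner}. So assume that $e$ is a gap. Then the pair $(\ell^-,z\up)$ has the following property:
\begin{equation}\label{tip}
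\parbox{0.85\textwidth}{In $C_z$, the end $\ell^-$ is the last one before $z\up$ within the block of $\ell$. In $C_\ell$, the end $z\up$ is the first one after $\ell^-$ within the block of $z$.}
\end{equation}
The triangles straddling $e'$ are exactly those that contain $\ell$ and $z$. There is at least one, because $B$ is not a singleton. Each is assigned the position in which the arc $(\ell^-,z\up)$ is not outer.

\emph{The cut $e'$ is consistent.} If it is not, then two translates of $(\ell^-,z\up)$ are arcs of one triangle that belong to different positions. They are not opposite, since $\Gamma$ acts freely on edges. So they are adjacent arcs $(p_0,p_1)$ and $(p_1,p_2)$, and some $g\in\Gamma$ carries the first to the second. Put $p_i=g^ip_0$. Let $y_i$ be the line with end $p_i$, and let $q_i$ be its other end.

We prove by induction on $n\geq 2$ that $y_0,\dots,y_n$ are distinct, that any three of them form a triangle, and that their ends are in the cyclic order
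\[ p_0,\dots,p_n,\ q_0,\dots,q_n. \]
This holds for $n=2$. If it holds for $n$, then by applying $g$ it also holds for $y_1,\dots,y_{n+1}$. The ends $p_0$ and $p_{n+1}$ lie on different sides of $y_n$, so $p_{n+1}\neq p_0$. As stabilizers fix ends, $y_{n+1}\ne y_0$.

Both $y_0$ and $y_{n+1}$ form triangles with $y_1$ and $y_n$. So these four lines have one diagram, common to $C_{y_1}$ and $C_{y_n}$. Property \eqref{tip} for $(p_n,p_{n+1})$ shows that $p_{n+1}$ precedes $q_0$ in the arc $(p_n,q_1)$. Property \eqref{tip} for $(p_0,p_1)$ shows that $q_{n+1}$ precedes $p_0$ in the arc $(q_n,p_1)$. Hence the ends in $C_{y_n}$ have the required order, and all the lines cross pairwise there. By (C2), the statement holds for $n+1$.

It follows that the edge $\{y_0,y_1\}$ lies in infinitely many triangles, which contradicts (C3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ordering}]
In each orbit of components that contain a triangle, choose an open corner and apply Lemmas \ref{corner} and \ref{kill} to its cut. Afterwards, every component that contains a triangle has a gap. As long as a triangle remains, Lemmas \ref{gap} and \ref{kill} reduce the number of orbits of triangles and preserve the gaps. That number is finite, so we reach a system without triangles. There the two lists of every line agree, and they give an invariant ordering. By Lemma \ref{kill}, it extends to the original system.
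\end{proof}

\section{Building the surface}\label{sec:surface}

We now fix a flag chord system and consider orderings of it, not necessarily invariant. A \emph{side} of a triangle $\{x,y,z\}$ is the interval between $y$ and $z$ in the order on $N(x)$, or one of the two analogous intervals. A line \emph{meets} a side if it lies strictly inside that interval, and it meets the triangle if it meets some side. The next lemma is a form of Pasch's axiom.

\begin{lem}\label{pasch}
A line that meets one side of a triangle meets exactly two.
\end{lem}

\begin{proof}
Suppose that $v$ meets the side on $x$. Then $v$ crosses $y$ or $z$ in $C_x$, so the four lines have a well-defined diagram.

Assign a side of $v$ to each of the three edges of the clique $\{x,y,z\}$, as follows. If both lines of the edge are adjacent to $v$, take the inner side of $v$ for the triangle they form with $v$. Otherwise, one of the two lines does not cross $v$, and we take the side of $v$ that contains it.

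Let $s$ be one of $x,y,z$ that is adjacent to $v$, and let $s'$ be another. In both cases above, the order on $N(s)$ puts $s'$ beyond $v$ in the direction of the side assigned to $\{s,s'\}$. So $v$ meets the side on $s$ exactly when the two edges at $s$ receive different sides of $v$. This also holds when $s$ is not adjacent to $v$. Three edges divided between two sides give either zero or two such pairs.
\end{proof}

Call a triangle \emph{empty} if no line meets it. Changing the position of an empty triangle exchanges two consecutive elements on each of its three lines, and so gives another ordering. We call this a \emph{flip}.

\begin{lem}\label{empty}
Let $T$ be a triangle and let $Z$ be the set of lines that meet it. Then $T$ can be made empty by finitely many flips of triangles other than $T$, involving only lines in $T\cup Z$.
\end{lem}

\begin{proof}
We use induction on $|Z|$. Write $T=\{x,y,z\}$, and let $v\in Z$ meet the sides on $y$ and $z$. Put $T'=\{v,y,z\}$. By Lemma \ref{pasch}, a line that meets $T'$ meets its side on $y$ or on $z$, and hence meets $T$. So the lines that meet $T'$ lie in $Z\setminus\{v\}$.

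By induction, we can make $T'$ empty without flipping $T'$ and without involving $x$. After this, $v$ still meets the same two sides of $T$. Now flip $T'$. Then $v$ meets neither of these sides, so it does not meet $T$. No line outside $Z$ has started to meet $T$, so we conclude by induction.
\end{proof}

An ordering determines a ribbon surface. For each line $y$, take a copy of $\mathbb R$ if $\Gamma_y\ne1$ and a compact interval otherwise, and mark the points of $N(y)$ on it in order. Glue the marked points in pairs along the edges of the graph. Then thicken, using the cyclic order of the four ends at each double point, so that the intervals end on the boundary. A \emph{face} is a compact boundary circle that contains no end of an interval.

An empty triangle bounds a face. Once this face is capped with a disc, its flip is a Reidemeister III move. A flip therefore identifies the faces of the two ribbon surfaces. Call a face \emph{filled} if some finite sequence of flips turns it into the face of an empty triangle. Let $S$ be the ribbon surface with all its filled faces capped. Then every flip is realized by an isotopy of the lines in $S$. By Lemma \ref{empty}, \emph{every triangle is a null-homotopic loop in $S$}.

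\begin{proof}[Proof of Theorem \ref{main}]
One direction is Proposition \ref{necessary}. For the other, let $(G,\Gamma,V)$ be given. Regard $G$ as a flag chord system, choose an invariant ordering by Theorem \ref{ordering}, and form $S$.

The group $\Gamma$ acts on $S$ and preserves the orientation. It acts freely on the double points. So the stabilizer of a face is finite, and hence trivial. Thus $\Sigma_0=S/\Gamma$ is a compact oriented surface. It contains one curve or arc for each orbit of vertices, carrying the local system given by $V$, and one double point for each orbit of edges.

In $S$ the lines are embedded and meet pairwise at most once, so the same holds in the universal cover of each component. Three pairwise crossing lines of the universal cover project to a $3$-clique of $G$. Conversely, every $3$-clique is null-homotopic and so lifts to such a triple. Hence the immersed triangles in $\Sigma_0$ correspond exactly to the orbits of $3$-cliques.

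\emph{The line field.} At a double point $x\to y$, choose a direction in the sectors $(a_y,b_x)$ and $(b_y,a_x)$. This condition is preserved by $\Gamma$. Extend these directions to a line field on the quotient of the ribbon surface that is transverse to the curves. Grade each curve by its angle in $(0,\pi)$ with the line field. Then the double point $x\to y$ has degree $0$ as a morphism from $x$ to $y$.

A triangle $(x,y,z)$ has its ends in the order $a_x,a_y,a_z,b_x,b_y,b_z$. If it is empty, then near it the picture is that of three straight lines transverse to a constant line field. So the line field extends over its face. The flip can be carried out in this picture, and hence does not change the obstruction to extending over any face. It follows that the line field extends over all filled faces.

\emph{The boundary.} Suppose that a component of $\Sigma_0$ is closed. It carries a line field, so it is a torus, and it contains a triangle. Lift this triangle to lines $x,y,z$ in the plane. They are periodic and meet pairwise exactly once, so they have different directions. Then all translates of $z$ along $x$ cross both $x$ and $y$, which contradicts (D3). Hence every component has boundary.

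\emph{Closing the arcs.} Close each arc through a new $1$-handle, with trivial monodromy, and extend the line field transversally. Connect the components by further handles that carry no curves. Call the result $\Sigma$. Its universal cover is a tree of pieces joined by handles, and each handle carries at most one line. So lines still meet at most once, and each triangle lies in a single piece.

Two distinct lines with the same stabilizer cannot pass through a handle, so they lie in one piece. Since the curves are primitive, the two lines project to distinct vertices of $G$ with the same stabilizer. Non-resonance now shows that the collection $L$ of all the curves is taut. By (F2), $\Hom^*(L,L)$ lies in degrees $0$ and $1$, and $\Hom^0(L,L)=A(G,\Gamma,V)$.
\end{proof}

\section{Examples and moduli}

Realizability is preserved by products. It is also Morita invariant, since we may change the multiplicities of the summands of $X$. Moreover, a curve in a taut collection can be replaced by parallel copies, one for each eigenvalue of its monodromy. We call this \emph{splitting}.

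\begin{proof}[Proof of Corollary \ref{classes}]
For (i) and (ii), let the algebra be $kQ/I$ with $Q$ connected, and let $\Gamma=\pi_1Q$. The vertices of $G$ are those of the universal covering tree of $Q$. Put $x\to y$ if there is a non-trivial directed path from $x$ to $y$ that is non-zero in the algebra. With $V_y=k$, the orbit algebra is $kQ/I$. Stabilizers are trivial and valences are finite, so it only remains to find invariant orders satisfying (D1) and (D2).

(i) Here $I=0$. At each vertex of $Q$, order the outgoing arrows and order the incoming arrows. In both orders on $N(y)$, put the outgoing paths before the incoming paths, and put $u$ before $v$ whenever $u\prec_yv$. Two remaining outgoing paths branch at some vertex. Compare them in $<^1_y$ by the arrows at which they branch, and in $<^2_y$ in the opposite way. Do the same for incoming paths, using the arrows at which they merge.

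These are total orders, and (D1) holds by construction. For $x\to y$, the vertices between $x$ and $y$ form a chain, which all four orders list along the path. The comparison of any two other common neighbours is the same at $x$ and at $y$. This gives (D2).

(ii) The arrows of the tree are divided into \emph{strands}, that is, maximal directed paths in which consecutive arrows have non-zero product. Number the vertices of a strand by consecutive integers. Then $x\to z$ if and only if $x<z\le f(x)$, for a non-decreasing function $f$. On the real line, put $a_x$ at $x$ and $b_x$ slightly after $f(x)$, with $b_x$ increasing in $x$. By Lemma \ref{dictionary}, this chord diagram gives orders satisfying (D1) and (D2) within the strand.

At a vertex $y$, list the strands through $y$ in some $\Gamma$-invariant order for $<^1_y$, and in the opposite order for $<^2_y$. Neighbours of $y$ in different strands are not adjacent, and every $3$-clique lies in one strand. So (D1) and (D2) hold.

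(iii) Suppose that the poset $P$ is the intersection of two total orders. Place the ends $a_p$ on a circle in the first order, followed by the ends $b_p$ in the second. Then Lemma \ref{dictionary} and Theorem \ref{main} apply with $\Gamma=1$.

Conversely, suppose that the incidence algebra is realized, and let $\hat0<\hat1$ be the bounds of $P$. The algebra is basic and each primitive idempotent has endomorphism ring $k$. So after splitting, the curves are embedded, carry local systems of rank one, and correspond to the elements of $P$. There is one double point for each relation $p<q$.

In the graph $G$ of Proposition \ref{necessary}, fix an edge $x\to z$ over $\hat0<\hat1$. Let $E$ be the finite set of vertices $u$ with $x\to u\to z$. Write $\prec$, $<^1$ and $<^2$ for the orders at $x$. Since compositions in the incidence algebra are non-zero, $E$ contains a lift of every $p\ne\hat0,\hat1$.

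Let $\hat0<p<q<\hat1$, and let $u\in E$ lift $p$. The morphism $u\to z$ factors through $q$, so there is a $3$-clique $(u,v,z)$ with $v$ over $q$. Then $x\prec_zu\prec_zv$, so $v\in E$ and $u\prec v$. In the same way, every lift of $q$ in $E$ lies above some lift of $p$ in $E$.

Two lifts of one element are not adjacent, so $<^1$ and $<^2$ order them oppositely. Let $u_p$ be the lift of $p$ in $E$ that is least for $<^1$, and hence greatest for $<^2$. If $p<q$, there are lifts $u$ of $p$ and $v$ of $q$ with
\[ u_p\le^1u<^1u_q,\qquad u_p<^2v\le^2u_q. \]
So $u_p\prec u_q$. Conversely, $u_p\prec u_q$ gives an edge, and hence $p<q$. Thus $P\setminus\{\hat0,\hat1\}$ is an intersection of two total orders, and so is $P$. A finite lattice has dimension at most two if and only if it is planar \cite{BFR}.
\end{proof}

For instance, the incidence algebra of the lattice of subsets of a three-element set is not realizable.

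\begin{proof}[Proof of Theorem \ref{moduli}]
\emph{The upper bound.} Realize an algebra of dimension $r$ by a taut collection, and split it. There are then $n$ curves $\gamma_j$, with monodromies $\lambda_jU_j$ where $U_j$ is unipotent, and $m$ double points. By (F2), $n+m\le r$.

The multiplication table depends only on the ribbon graph, the directions of the double points, the faces that bound discs, the Jordan types of the $U_j$, and the point $(\lambda_j)\in(k^\times)^n$. For given $r$, there are finitely many choices of all but the last. It therefore suffices to find, for each choice, a subtorus of codimension at most $r/3$ whose action on $(k^\times)^n$ preserves the isomorphism class.

Divide the double points into \emph{classes}, by the equivalence relation generated by being corners of a common triangle. Call a curve \emph{covered} if every point of it lies on a side of a triangle. A branch that enters a triangle forms a smaller triangle at one of its corners. So all double points on a covered curve lie in one class. On a curve that is not covered, we can concentrate the monodromy at a point lying on no side, and its eigenvalue then does not enter the table.

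Consider a class with $m'$ double points and $n'\geq1$ covered curves. We show that at most $(m'+n')/3$ of these $n'$ eigenvalues are essential. Summing over the classes then gives the bound.

Build up the class from one double point by adding triangles, each sharing a corner with what came before. A new triangle involves at most one new curve. If it involves one, then the two corners on that curve are new double points, and neither is a self-crossing. They are also distinct from each other, because translates of a line along another line do not cross. It follows that $m'\ge2n'-3$.

Suppose first that some covered curve $\gamma$ of the class is embedded. Then $\gamma$ is non-zero in homology. Otherwise it would bound a subsurface with one boundary circle, whose Euler characteristic would be odd, and would also be zero because $\gamma$ is graded. Choose $\phi\in H^1(\Sigma;\Z)$ with $\phi(\gamma)\ne0$. Tensoring with the local system $t^\phi$ on $\Sigma$ multiplies each $\lambda_j$ by $t^{\phi(\gamma_j)}$. It changes the table only by rescaling the summand at each double point. If we apply this rescaling to the double points of our class alone, we see that the $n'$ eigenvalues of the class can be rescaled in this way without changing the algebra. So at most $n'-1\le(m'+n')/3$ of them are essential.

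Suppose instead that every covered curve of the class has a self-crossing. Start the above count at one of these self-crossings. Each other covered curve contributes two double points and a self-crossing, so $m'\ge3n'-2$. Also $m'\geq2$, since in a triangle $(x,y,z)$ the corners $x\to y$ and $x\to z$ are distinct double points, for the same reason as before. In either case $m'\ge2n'$, that is, $n'\le(m'+n')/3$.

\emph{The lower bound.} On $\mathbb R^2/\Z^2$ with the vertical line field, take closed geodesics $x,y,z$ of slopes $-1,0,1$ with no triple point. Their complement consists of two triangles and two pentagons. Puncture the pentagons. Give $x$ and $z$ local systems of rank one, and give $y$ a diagonal monodromy with distinct eigenvalues $\lambda_1,\dots,\lambda_s$.

There is one double point $x\to y$, one double point $y\to z$, and two double points $w_1,w_2:x\to z$. The two triangles share the first two corners, and their sides on $y$ together make up $y$. After rescaling, the algebra has arrows $\alpha_i:x\to y_i$ and $\beta_i:y_i\to z$ with
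\[ \beta_i\alpha_i=w_1+\lambda_iw_2,\qquad i=1,\dots,s. \]
For $s\geq 3$, this is the canonical algebra with $s$ arms of length two. It has dimension $3s+4$. It determines the points $[1:\lambda_i]\in\mathbb P^1$ up to $PGL_2$ and permutation, so the family has $s-3$ moduli. Take $s=\lfloor(r-4)/3\rfloor$ and multiply by at most two copies of $k$. This gives $\mu(r)\geq r/3-5$ for $r\ge13$, and the bound is trivial for smaller $r$.
\end{proof}

\section{Limitations and further comments}

Theorem \ref{ordering} and the construction of $S$ make no use of the directions of the edges. They show that any open flag chord system with a symmetry group is the crossing pattern of curves on a surface, whatever degrees one later assigns to the double points. One can therefore approach objects with negative self-extensions in the same way. In that case, however, the graph has edges that are invisible in the degree zero algebra, and we know no bound on their number. We have not characterized the algebras that arise from such objects.

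We have also excluded the orbifold points of order two that are allowed in \cite{Lek}. They correspond to involutions in $\Gamma$. These can reverse a line or fix a double point, and the consistency arguments of Section \ref{sec:order} would have to be modified.

Finally, openness is used only to start the induction in Theorem \ref{ordering}. For undirected chord systems it cannot be dropped from that argument, as curves on closed surfaces show. For locally two-dimensional graphs we expect it to follow from the other axioms, because a closed surface with a line field is a torus. We have not proved this.

\end{document}
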